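\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\nb}{\nabla}
\newcommand{\der}{\partial}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\tP}{\tilde{\Psi}}
\newcommand{\tlo}{\tilde{o}}

\begin{document}

\begin{center}
{\bf \large General Relativity from the Weyl wave equation alone}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent
{\small {\bf Abstract}\\
The Einstein equations imply a non-linear wave equation for the Weyl tensor. We prove that
generically the converse holds as well, without initial conditions, gauge conditions or constraints
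on the divergence of the Weyl tensor. The Einstein tensor, multiplied by a polynomial in the
derivatives of the metric which is non-zero on generic vacuum space-times, is obtained from the
vacuum wave equation by differentiation. A corresponding result is proven for conserved matter
sources. Under an explicit condition, met by generic rays of the rotating Kerr geometry, the wave
equation by itself is shown to allow only two high-frequency polarization modes. Minkowski and
Schwarzschild space-time are exceptions to the converse.}

\section{Introduction}

Outside matter all curvature is carried by the Weyl tensor, and in General Relativity (GR) this
tensor obeys a non-linear wave equation. The equation goes back to Penrose \cite{penrose}; it
underlies black-hole perturbation theory \cite{bini} and has been extended to general affine
connections \cite{altas}. Van Holten \cite{vh} has proposed it, with its source terms, as the basis
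for a description of gravity in terms of curvature. In all this work the wave equation is a
consequence of the Einstein equations. Converse statements exist for larger systems, which evolve
the curvature together with other fields from constrained initial data
\cite{friedrich,paetz,krasnov}. There are also local criteria, combining two curvature conditions,
for a metric with generic Weyl tensor to be conformal to an Einstein metric \cite{knt,gn}. We know
of no converse for the wave equation by itself. At first sight none should exist, as every
conformally flat metric solves it.

This paper shows that the obstacle is confined to special geometries. Near a generic vacuum metric
the wave equation is equivalent to the Einstein equations, and the count of two polarization modes
follows from it without further input.

\section{The wave equation and its converse}

We first fix the notation and formulate the main results. The two-spinor conventions are those of
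\cite{pr}, so that $G_{ab} = -2\Phi_{ab} - 6\Lambda g_{ab}$ and $\Box = \nb^a\nb_a$. A tensor with
the symmetries of the Weyl tensor $W$ is identified with a pair of symmetric spinors, for $W$ itself
$(\Psi_{ABCD},\tP_{A'B'C'D'})$. For real Lorentzian metrics the tilde denotes complex conjugation;
for complex metrics the two spinors are independent. Each spinor formula has a tilded partner, which
we do not write out.

Differentiating the Bianchi identity
$\nb^A_{B'}\Psi_{ABCD} = \nb^{A'}_{(B}\Phi_{CD)A'B'}$ and commuting derivatives gives, for any metric,
\begin{equation}
F_{ABCD} \equiv \Box\Psi_{ABCD} - 6\,\Psi_{(AB}{}^{EF}\Psi_{CD)EF}
 = -2\,(D\Phi)_{ABCD} - 12\Lambda\Psi_{ABCD},
\label{F}
\end{equation}
where $(D\phi)_{ABCD} = \nb_{(A}^{A'}\nb_B^{B'}\phi_{CD)A'B'}$. Split a symmetric tensor as
$e_{ab} = \phi_{ab} + 3\lambda g_{ab}$ with $\phi$ traceless, and define the linear operators
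\begin{equation}
\cL e = \big(D\phi + 6\lambda\Psi,\ \tilde D\phi + 6\lambda\tP\big), \qquad
\cP e = \big(\cL e,\ \nb^a e_{ab}\big).
\label{P}
\end{equation}
Then (\ref{F}) and the contracted Bianchi identity combine into
\begin{equation}
\cP G = (F,0).
\label{PG}
\end{equation}
The vacuum wave equation is $F=0$. With matter it becomes $F = -8\pi G_N\,\cL T$, where $G_N$ is
Newton's constant. These are the spinor forms of the equations in sections 3 and 4 of \cite{vh}. We
regard them as equations for the metric, with $W$ its Weyl tensor.

Let $\cA$ be the ring of polynomials with rational coefficients in the co-ordinate components
$g_{ab}$, their partial derivatives of all orders, and $(\det g)^{-1}$. In tensor form the
components of $F$ and the coefficients of $\cP$ belong to $\cA$. We shall prove the following.

\medskip\noindent
{\bf (I) Vacuum.} {\em There is a polynomial $\Delta\in\cA$, not identically zero on Ricci-flat
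Lorentzian metrics, and a linear differential operator $L$ with coefficients in $\cA$, such that for
every smooth metric}
\begin{equation}
\Delta\, G_{ab} = (LF)_{ab}.
\label{main}
\end{equation}

\noindent
{\bf (II) Matter.} {\em There is a non-zero $\Delta_*\in\cA$ such that on any open set where
$\Delta_*\neq0$, and for any conserved symmetric $T_{ab}$, the equation $F=-8\pi G_N\,\cL T$ is
equivalent to $G_{ab}=-8\pi G_N T_{ab}$.}

\medskip
Call an event {\em regular} if $\Delta\neq0$ there in some chart. This is an open condition on a
finite jet (Taylor polynomial) of the metric. By appendix A it holds for all vacuum jets outside a
closed, nowhere dense set of measure zero. By (\ref{PG}) and (\ref{main}), the equations $F=0$ and
$G_{ab}=0$ are equivalent on any open set of regular events. Statement (I) is not a special case of
(II), because Ricci-flat metrics are not generic among all metrics.

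Both proofs amount to constructing a differential left inverse of $\cP$. We show that on a generic
background a solution of $\cP e=0$ would have to survive the passage of any short metric wave, and
that only $e=0$ can do so.

\section{Wave modes on a curved background}

By a wave of order at most $n$ we mean a formal series $e^{\om u}\sum_{j\leq n}\om^j v_j$ with
$k_a=\nb_a u\neq0$; for physical waves $\om$ is imaginary. We take $k^2$ to be either non-zero or
identically zero. A subscript $k$ denotes the principal symbol of an operator. The subject of this
section is the equation
\begin{equation}
\cP v = (J,C)
\label{inh}
\end{equation}
for a wave $v=\phi+3\lambda g$, with given waves $J$ and $C_b$ of the same phase.

For a vector field $\xi$ put $\theta=\nb^a\xi_a$,
$\mu_{AB}=\frac12\nb_{A'(A}\xi_{B)}^{A'}$ and $(K\xi)_{ab}=\nb_{(a}\xi_{b)}-\frac14\theta g_{ab}$.
Under $\delta g=h$, with traceless part $h^\circ$, the Weyl spinor varies as \cite{bvk}
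\[
\delta\Psi_{ABCD}=\tfrac12 (Dh^\circ)_{ABCD}-\tfrac14 h^a{}_a\Psi_{ABCD}
 -\tfrac12 c_0\,\Phi_{(AB}{}^{A'B'}h^\circ_{CD)A'B'},
\]
with a real constant $c_0$ whose value we do not need. For $h_{ab}=2\nb_{(a}\xi_{b)}$ this variation
is the Lie derivative, and therefore
\begin{equation}
(DK\xi)_{ABCD}=\xi^a\nb_a\Psi_{ABCD}+4\mu_{(A}{}^E\Psi_{BCD)E}+\tfrac12\theta\,\Psi_{ABCD}
 +c_0\Phi_{(AB}{}^{A'B'}(K\xi)_{CD)A'B'}.
\label{DK}
\end{equation}
We also use the operator
\begin{equation}
(\cB X)_{ABA'B'}=\nb^C_{(A'}\nb^D_{B')}X_{ABCD}-\nb^{C'}_{(A}\nb^{D'}_{B)}\tilde X_{A'B'C'D'}.
\end{equation}
Its symbol is a non-zero multiple of the magnetic part ${}^*X_{acbd}k^ck^d$. This vanishes for the
linearized Weyl tensor of a plane wave in flat space, so $\cB_k(D_k,\tilde D_k)=0$. Commuting
derivatives then shows that $\cB\,(D,\tilde D)$ is only of second order, and that each of its terms
contains the curvature.

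The kernel of $(D_k,\tilde D_k)$ is the 4-dimensional image of $K_k$. Indeed, for $k^2\neq0$ the
symbol retains the five transverse traceless components of $\phi$, and for $k_a=o_A\tlo_{A'}$ it
retains the five components in $\phi_{CD0'0'}$ and $\phi_{00C'D'}$. Order by order in $\om$ we can
thus write
\begin{equation}
\phi=K\xi+\chi,\qquad \xi_a=\nb_a\sigma+\zeta_a,
\end{equation}
with the amplitudes of $\chi$ in a fixed complement of that kernel, and those of $\zeta$ in a fixed
complement of $k$. Equation (\ref{inh}) becomes
\begin{gather}
(D\chi,\tilde D\chi)+X=J,\qquad X_{ABCD}=(DK\xi)_{ABCD}+6\lambda\Psi_{ABCD},
\label{e1}\\
\nb^a\chi_{ab}+\nb^a\nb_{[a}\zeta_{b]}+\nb_b\big(\tfrac34\theta+3\lambda\big)
 +(\mbox{Ricci}\cdot\xi)_b=C_b .
\label{e2}
\end{gather}

{\em Non-null phase, any background.} Take $\zeta$ orthogonal to $k$, and let $v$, $J$ and $C$ have
order at most $n$. Then $X$ has order at most $n$, and by (\ref{e1}) $\chi$ has order at most $n-2$.
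At order $n+1$, equation (\ref{e2}) reads
$\frac12k^2\zeta_{n-1}+k\,(\frac34\theta_n+3\lambda_n)=0$. Hence
\[
\zeta_{n-1}=0,\qquad \theta_n=k^2\sigma_{n-2},\qquad \lambda_n=-\tfrac14\theta_n .
\]
The leading amplitude of $X$ is then $-\theta_nW$ plus a multiple of $(D_k\Phi,\tilde D_k\Phi)$.
Applying $\cB_k$ to (\ref{e1}) we find
\begin{equation}
\cB_kJ_n=-\theta_n\,\cB_kW,\qquad\mbox{and}\quad v_n=0\ \mbox{ if }\ \theta_n=0 .
\label{nonnull}
\end{equation}

{\em Null phase, vacuum background.} Choose a spin frame $(o,\iota,\tlo,\tilde\iota)$ which is
parallel along the rays, with $k_a=o_A\tlo_{A'}$, and take $\zeta_{11'}=0$. A dot denotes
$k^a\nb_a$, and $\Psi_j$, $X_j$ are Newman--Penrose components. Suppose that for some $n$
\begin{equation}
\mbox{ord}\,\sigma,\ \mbox{ord}\,\zeta\leq n-1,\qquad \mbox{ord}\,C\leq n,\qquad
\mbox{ord}\,J\leq n+1,\qquad \mbox{ord}\,\cB J\leq n+2 .
\label{orders}
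\end{equation}
As $k^2=0$, the divergence $\theta$ has order at most $n$. Equation (\ref{e2}) gives
$\mbox{ord}\,\lambda\leq\max(\mbox{ord}\,\chi,n)$, and (\ref{e1}) gives
$\mbox{ord}\,\chi+2\leq\max(\mbox{ord}\,\lambda,n+1)$. It follows that
\begin{equation}
\mbox{ord}\,\chi\leq n-1,\qquad \mbox{ord}\,\lambda\leq n .
\label{chil}
\end{equation}
Let $s,\beta,z,\tilde z$ be the amplitudes at order $n-1$ of
$\sigma,\zeta_{00'},\zeta_{10'},\zeta_{01'}$, and put
\begin{equation}
\tau=-2\dot s-s\,\nb^ak_a .
\label{tau}
\end{equation}
Then $\theta_n=\beta-\tau$. At order $n+1$, equation (\ref{e2}) gives
$\frac34\theta_n+3\lambda_n=\frac12\beta$, so that $\frac12\theta_n+6\lambda_n=\tau$. The leading
amplitude of $\mu$ satisfies $o^A\mu_A{}^E=-\frac14\beta o^E$ and
$\iota^A\mu_A{}^E=\frac14\beta\iota^E-\frac12zo^E$. By (\ref{DK}) the amplitude of $X$ at order $n$
has components
\begin{equation}
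\begin{aligned}
X_0&=s\dot\Psi_0+(\tau-\beta)\Psi_0,\\
X_1&=s\dot\Psi_1+(\tau-\tfrac12\beta)\Psi_1-\tfrac12z\Psi_0,\\
X_2&=s\dot\Psi_2+\tau\Psi_2-z\Psi_1 .
\end{aligned}
\label{X}
\end{equation}
The tilded components contain the same $s,\tau,\beta$. Now apply $\cB$ to (\ref{e1}). The term with
$\chi$ has order at most $n+1$, so at order $n+2$
\[
\tlo_{A'}\tlo_{B'}X_{AB00}-o_Ao_B\tilde X_{A'B'0'0'}=(\cB J)_{n+2}.
\]
In our applications the right-hand side has the form $-o_Ao_BS_{A'B'}$. Writing $S_0,S_1,S_2$ for
$S_{0'0'},S_{0'1'},S_{1'1'}$, we obtain
\begin{equation}
X_0=X_1=0,\qquad \tilde X_0=S_0,\qquad \tilde X_1=S_1,\qquad \tilde X_2-X_2=S_2 .
\label{five}
\end{equation}
Assume $\Psi_0\tP_0\neq0$ and define
\begin{equation}
\Sigma=\Psi_0\dot{\tP}_0-\tP_0\dot\Psi_0,\qquad \rho=\frac{\Psi_1}{\Psi_0},\qquad
H=\Psi_2-\frac{\Psi_1^2}{\Psi_0},\qquad \Theta=\tilde H-H .
\end{equation}
From (\ref{X}) we have $\Psi_0\tilde X_0-\tP_0X_0=s\Sigma$ and
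$X_2-2\rho X_1+\rho^2X_0=s\dot H+\tau H$. Therefore (\ref{five}) implies
\begin{equation}
s\,\Sigma=\Psi_0S_0,\qquad s\,\dot\Theta+\tau\,\Theta=S_2-2\tilde\rho S_1+\tilde\rho^2S_0 .
\label{key}
\end{equation}

If $S=0$ and $\Sigma\neq0$, then $s=0$, hence $\tau=0$, and (\ref{X}), (\ref{five}) give
$\beta=z=\tilde z=0$. In that case the orders of $\sigma$ and $\zeta$ can be lowered by one. For
$J=C=0$ this step can be repeated indefinitely, and (\ref{chil}) shows that $v=0$. For a non-null
phase the same follows from (\ref{nonnull}) if $\cB_kW\neq0$. Now let $h$ be a wave perturbation of a
vacuum metric with $\delta F=0$. By (\ref{PG}) the wave $v=\delta G$ satisfies $\cP v=0$, so we have
established:

\medskip\noindent
{\bf (III) Polarization.} {\em On a real vacuum background let $h$ be a wave with real phase solving
the linearized equation $\delta F=0$. Suppose that either $k^2=0$ and $\Sigma\neq0$, or $k^2\neq0$
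and ${}^*W_{acbd}k^ck^d\neq0$. Then $\delta G_{ab}=0$ to all orders in $\om^{-1}$.}

\medskip\noindent
By the usual geometric optics of the Einstein equations \cite{isaacson}, $h$ is then pure gauge in
the second case and has two transverse polarizations modulo gauge in the first. The count in
\cite{vh} assumes $\nb^aW_{abcd}=0$; here the linearized form of that condition is a consequence.

The quantity $\Sigma$ measures the rotation of the phase of $\Psi_0$ along a ray. It was introduced by
Tod \cite{tod} in the study of Penrose limits. He showed that the only vacuum metrics for which it
vanishes on all rays are flat space, plane waves and some non-rotating metrics of type D. In the Kerr
geometry $\Psi_0$ is a constant of the motion times $(r-ia\cos\vartheta)^{-5}$ \cite{wp}, so for
$M,a\neq0$ we have $\Sigma\neq0$ at generic points of generic rays.

\section{Variation of the background}

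The previous section concerned solutions of high frequency. We now provide the link with arbitrary
solutions of $\cP e=0$.\footnote{Gromov \cite{gromov} proved that generic under-determined operators
have differential right inverses, which is dual to the property sought here. His theorem does not
apply, as the coefficients of $\cP$ are far from arbitrary. The idea of exploiting the dependence on
the highest derivatives of the coefficients is taken from his work and from \cite{at}.}

Let $\fp\subset\cA$ be either the zero ideal (the matter case) or the ideal generated by all
derivatives $\der^\alpha G_{ab}$ (the vacuum case). The latter is prime by appendix A. The fraction
field $\KK$ of $\cA/\fp$ is countable, so it can be embedded in $\CC$. The images of the
$\der^\alpha g_{ab}$ are the derivatives at $x=0$ of a complex metric with components in the ring
$\CC[[x]]$ of formal power series. We call this the {\em generic metric}. It is Ricci-flat in the
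vacuum case, and every non-zero element of $\KK$ becomes a power series with non-zero constant term.

Let $P$ be a matrix of differential operators over $\KK$, that is, with entries in $\KK[\der]$. We
need two facts about its formal solutions $e$, with components in $\CC[[x]]$.

\medskip\noindent
{\bf (a)} {\em If a row $Q$ over $\KK[\der]$ satisfies $(Qe)(0)=0$ for all formal solutions, then
$Q=Q'P$ for a row $Q'$ over $\KK[\der]$. In particular $Qe=0$ identically.}

\medskip\noindent
Indeed, the rows modulo those of the form $Q'P$ make up a vector space over $\KK$. If $Q$ is non-zero
in this space, there is a linear functional $\varphi$ with values in $\KK\subset\CC$ and
$\varphi(Q)\neq0$. Define $\der^\alpha e_i(0)$ as the value of $\varphi$ on the row with
$\der^\alpha$ in position $i$. The resulting series satisfies $Pe=0$ and $(Qe)(0)=\varphi(Q)\neq0$.

For the second fact let $\cM$ be the fraction field of $\CC[[x]]$, and let $\cI$ be an injective left
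$\cM[\der]$-module containing $\cM$. Elements of $\cI$ can be added, differentiated, and multiplied or
divided by non-zero power series. Section 3 uses no other operations on the unknown amplitudes, so it
applies to waves with amplitudes in $\cI$.

\medskip\noindent
{\bf (b)} {\em Let $Pe=0$. Let $h$ be a metric wave with phase and amplitudes in $\CC[[x]]$, subject
in the vacuum case to $\delta G_{ab}=0$. Then there is a wave $v$ of the same phase, with amplitudes
in $\cI$, such that}
\begin{equation}
Pv=-(\delta P)\,e .
\label{persist}
\end{equation}

To prove this, note that the variation $\delta$ along $h$ annihilates $\fp$. It is therefore defined
on $\KK$, where it obeys the Leibniz rule and commutes with $\der$. Put $f=-(\delta P)e$. If $Q$ is a
row over $\KK[\der]$ with $QP=0$, then
\begin{equation}
Qf=-\delta(QP)\,e+(\delta Q)Pe=0 .
\label{compat}
\end{equation}
The same holds for rows with coefficients in $\cM[\om,\om^{-1}]$ and $QP=0$, as one sees by expanding
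the coefficients in a basis over $\KK$.

Let $\eps=\om^{-1}$ and $\cD=\cM[\der][\eps]$, a left Noetherian ring in which $\eps$ is central.
Choose $r$ so large that $\hat P=\eps^re^{-\om u}Pe^{\om u}$ and $\hat f=\eps^re^{-\om u}f$ contain no
negative powers of $\eps$. Let $U$ be the module of rows $w$ over $\cD$ such that $\eps^jw$ has the
form $\hat Q\hat P$ for some $j$. As $U$ is finitely generated, one value $j=N$ serves for all $w$.
By (\ref{compat}) the rule
\[
\ell(w)=\hat Q\hat f\qquad\mbox{if}\quad \eps^Nw=\hat Q\hat P
\]
defines a $\cD$-linear map $U\to\cI[[\eps]]$. A row belongs to $U$ whenever its product with $\eps$
does, so $U/\eps U$ is a submodule of the module of rows over $\cM[\der]$. By injectivity of $\cI$,
the map $\ell$ modulo $\eps$ extends to all such rows. Hence there is a column $v_0$ over $\cI$ with
$\ell(w)=wv_0$ modulo $\eps$ for all $w\in U$. Repeat the argument with the map
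$w\mapsto(\ell(w)-wv_0)/\eps$, and continue in this way. The result is a series
$\hat v=\sum_j\eps^jv_j$ with $\ell(w)=w\hat v$. In particular $\hat P\hat v=\eps^N\hat f$, and
$v=\om^Ne^{\om u}\hat v$ solves (\ref{persist}).

\section{Generic vacuum geometries}

We apply these results to a formal solution $e=\phi+3\lambda g$ of $\cP e=0$ on the generic vacuum
metric, and show that it vanishes.

{\em The gravitational wave.} Any spin frame at the origin extends to a formal null phase $u$ with a
parallel frame as in section 3. There is a solution $h$ of $\delta G_{ab}=0$ of order zero with
leading amplitude
\begin{equation}
h_0=2\psi\,o_Ao_B\tilde\iota_{A'}\tilde\iota_{B'},\qquad 2\dot\psi+\psi\,\nb^ak_a=0,\qquad\psi(0)=1 .
\label{h}
\end{equation}
To construct it, solve the Lichnerowicz wave equation for the trace-reversed perturbation $\gamma$.
This is a hierarchy of transport equations, with free data on a hypersurface transverse to the rays.
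The divergence of $\gamma$ satisfies $\Box(\nb^a\gamma_{ab})=0$, so its amplitudes vanish if they do
so on the hypersurface. There the conditions read $k^a\gamma_{j-1,ab}=-\nb^a\gamma_{j,ab}$, and they
can be met successively by the choice of data. For this wave $\delta\Psi_{ABCD}$ has order 2 with
amplitude $\psi\,o_Ao_Bo_Co_D$, while $\delta\tP$ has order at most 1.

{\em The source.} By (b) there is a wave $v$ satisfying (\ref{inh}) with $(J,C)=-(\delta\cP)e$. Here
$J$ and $C$ have orders at most 2 and 1. Since $\cL e=0$, we also have $\cB J=-\delta(\cB\cL)\,e$.

On a vacuum background $\cB\cL e$ consists of terms $W*\nb^2e$, $\nb W*\nb e$, $\nb^2W*e$ and
$W*W*e$, where $*$ denotes some contraction. Label symmetric spinors by their numbers of unprimed and
primed indices, so that $\cB\cL e$ has type $(2,2)$. Up to terms quadratic in $W$, the spinor
$\nb^2\Psi$ has type $(6,2)$, which cannot combine with $e$ to give type $(2,2)$. The spinor $\nb\Psi$
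has type $(5,1)$. It can combine only with the parts of $\nb e$ of types $(3,3)$ and $(3,1)$, and in
one way with each. Call these parts $Z$ and $Y$; thus $Z_{abc}$ is the traceless part of
$\nb_{(a}e_{bc)}$. Then
\begin{equation}
\begin{aligned}
(\cB\cL e)_{ABA'B'}={}&c_1Z^{CD}{}_{A'B'}{}^{f}\,\nb_f\Psi_{ABCD}
 +c_2Y^{CDE}{}_{(A'}\nb_{B')E}\Psi_{ABCD}\\
&+\nb\tP*\nb e+W*\nb^2e+W*W*e,
\end{aligned}
\label{BL}
\end{equation}
with universal constants $c_1,c_2$. To find $c_1$, take $e=K\nb\sigma$ with
$\sigma=\frac16Z_{abc}x^ax^bx^c$ in normal co-ordinates and $Z$ constant, symmetric and traceless. At
the origin $e$ and $\nb^2e$ vanish, and $\nb e=Z$. By (\ref{DK}),
$De=\nb^a\sigma\nb_a\Psi+\frac12\Box\sigma\,\Psi$. Applying $\cB$ at the origin gives $c_1=1$.

In the variation of (\ref{BL}) only $\delta(\nb\Psi)$ reaches order 3. Thus $\cB J$ has order at most
3, with amplitude $-o_Ao_BS_{A'B'}$, where $S_{A'B'}$ is a power series. The term with $c_2$ is
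proportional to $Y_{000(A'}\tlo_{B')}$ and does not contribute to $S_0$, so
\begin{equation}
S_0=\psi\,Z_{abc}k^ak^bk^c .
\end{equation}

{\em The obstruction.} Choose the null direction at the origin such that there
\begin{equation}
\Sigma=0,\qquad \Psi_0\,\tP_0\,\Theta\,\dot\Sigma\neq0 .
\label{special}
\end{equation}
As a power series $\Sigma$ is then non-zero, and we may divide by it. The conditions (\ref{orders})
hold for all large $n$. For $n\geq2$ we have $(\cB J)_{n+2}=0$, so $n$ can be lowered as in section 3
until $n=1$. At that stage the first equation (\ref{key}) and (\ref{tau}) give
\[
s=\frac{\Psi_0S_0}{\Sigma},\qquad
\tau=\frac{2\Psi_0S_0\dot\Sigma}{\Sigma^2}+\frac{\mbox{power series}}{\Sigma}.
\]
Insert this in the second equation (\ref{key}), multiply by $\Sigma^2$ and evaluate at the origin.
Only the term $2\Theta\Psi_0S_0\dot\Sigma$ survives. Hence $Z_{abc}k^ak^bk^c=0$ at the origin for
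every direction satisfying (\ref{special}).

There are enough such directions to determine $Z$. At the origin $\Sigma$ and
$\dot\Sigma=\Psi_0\ddot{\tP}_0-\tP_0\ddot\Psi_0$ are forms in $(o,\tlo)$ of bidegrees $(5,5)$ and
$(6,6)$. Consider the following conditions on a vacuum jet:
\[
\Sigma\ \mbox{is non-zero and irreducible},\qquad \Sigma\ \mbox{does not divide}\ \dot\Sigma,\qquad
\Theta\not\equiv0 .
\]
Together they define a Zariski-open set over $\mathbb{Q}$. This set is not empty, because by appendix
A the symmetrized derivatives of $\Psi$ and $\tP$ can be prescribed freely. With $o^A=(1,y)$ and
$\tlo^{A'}=(1,\tilde y)$, the choice
\[
\Psi_0=\tP_0=1,\qquad \dot\Psi_0=y^5+1,\qquad \dot{\tP}_0=\tilde y^5,\qquad
\ddot\Psi_0=0,\qquad \ddot{\tP}_0=1
\]
gives the irreducible Fermat curve $\Sigma=\tilde y^5-y^5-1$, and $\dot\Sigma=1$. The first two
conditions persist under a small change of $\Psi_0$ to $1+ty^4$. Then $H$ is a non-zero multiple of
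$y^2/(1+ty^4)$ and $\tilde H=0$, so the third holds too.

The generic metric therefore satisfies all three conditions. The forms $\Psi_0$, $\tP_0$ and
$\Psi_0\tP_0\Theta$ are non-zero and have degrees at most 4 in each variable, so $\Sigma$ divides none
of them. Thus (\ref{special}) holds at all but finitely many points of the irreducible curve
$\Sigma=0$. It follows that $\Sigma$ divides the form $Z_{abc}k^ak^bk^c$. As this form has bidegree
$(3,3)$, we get $Z(0)=0$. By (a), $Z=0$ identically: $\phi$ is a conformal Killing tensor.

{\em Conformal Killing tensors.} These are excluded by a second application of (b), now to the
operator $Z$, with the wave (\ref{h}) in an arbitrary null direction.\footnote{For related results on
the absence of symmetries in generic geometries see \cite{bcs,km}.} The right-hand side of
$Zv=-(\delta Z)e$ has order at most 1. The symbol of $Z$ is injective on traceless tensors, so the
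traceless part of $v$ has order at most 0. Contract the equation three times with a null vector $p$
orthogonal to $k$. At order 1 the left-hand side is proportional to $k\cdot p$ and vanishes. The
variation of the connection on the right-hand side leaves
\[
h_0(p,p)\,e_{ab}k^ap^b=0 .
\]
For $p^a=(\iota^A+\alpha o^A)\tlo^{A'}$ we have $h_0(p,p)=2\psi$, for any constant $\alpha$. Therefore
$e_{ab}k^ak^b=0$ at the origin for all null $k$, which means $\phi(0)=0$. By (a), $\phi=0$
identically. Finally $\cL e=0$ reduces to $\lambda W=0$, and so $e=0$.

Applying (a) to the ten components of $e$, we conclude that $\cP$ has a left inverse over $\KK[\der]$.

\section{Beyond the linear approximation}

The left inverse just found is valid on vacuum backgrounds, whereas a solution of $F=0$ is not known
in advance to be one. This gap is closed by an algebraic argument.\footnote{The argument is modelled
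on Levi's treatment of low powers in differential algebra; see \cite{ritt}.}

Clearing denominators and lifting the coefficients to $\cA$, we obtain an operator identity valid for
all metrics,
\[
q\,e=L_1\cP e+Ee,
\]
where $q\in\cA$ is not in $\fp$, and the coefficients of the operator $E$ are in $\fp$. Substitute
$e=G$ and use (\ref{PG}). Let $\mathcal{R}$ be the quotient of $\cA[q^{-1}]$ by the ideal generated
by the components of $F$ and all their derivatives. In $\mathcal{R}$ the components $G_i$ of the
Einstein tensor satisfy finitely many relations
\begin{equation}
G_i=\sum b_i^{jl\alpha\beta}\,\der^\alpha G_j\,\der^\beta G_l,\qquad |\alpha|+|\beta|\leq r,
\label{quad}
\end{equation}
for some integer $r$. These relations may be differentiated.

We claim that for every $d$ each $G_i$ is a sum of monomials of degree $d$ in the $\der^\alpha G_j$
with three properties. Each monomial carries at most $r(d-1)$ derivatives in total. Each factor
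carries at most $2r$. Each coefficient is an integer times a product of derivatives of the $b$'s of
order at most $r$.

The claim is trivial for $d=1$. In a monomial of degree $d$ the factor of lowest order carries at
most $r$ derivatives. Replace that factor by the corresponding derivative of (\ref{quad}). This
raises the degree by one and the total number of derivatives by at most $r$. The two new factors have
order at most $2r$, and $b$ is differentiated at most $r$ times. The claim follows by induction.

Thus the whole iteration takes place in the subring generated by the $\der^\alpha G_j$ with
$|\alpha|\leq2r$ and the $\der^\alpha b$ with $|\alpha|\leq r$. This ring is finitely generated, hence
Noetherian. If $I$ is its ideal generated by these $\der^\alpha G_j$, then $G_i\in I^d$ for all $d$.
Krull's theorem states that in a Noetherian ring every element of $\bigcap_dI^d$ is annihilated by
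some element of $1+I$ \cite{am}. Taking a product over $i$, we find one $a\in I$ with $(1+a)G_i=0$
for all $i$.

Lift $a$ to $\fp\cA[q^{-1}]$ and put $\Delta=q^N(1+a)$. For large $N$, $\Delta$ belongs to $\cA$, and
$\Delta G_i$ is a combination of derivatives of $F$ with coefficients in $\cA$. This is the identity
(\ref{main}). On vacuum metrics $\Delta=q^N$, which by appendix A does not vanish identically on
Lorentzian ones. The proof of (I) is complete.

\section{Matter sources}

For (II) we take $\fp=0$, so that the metric wave is unrestricted and may have a non-null phase. Let
$e$ be a formal solution of $\cP e=0$ on the generic metric. Choose $u=k_ax^a$ with $k^2\neq0$ and
$\cB_kW\neq0$ at the origin; as $W(0)\neq0$, almost every $k$ qualifies. Take $h=e^{\om u}h_0$ with
$h_0$ traceless and transverse to $k$.

By (b), equation (\ref{inh}) has a solution with $(J,C)=-(\delta\cP)e$, which has order at most 2.
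Equation (\ref{nonnull}) shows first that $v$ has order at most 2, and then that $\cB_kJ_2$ is
proportional to $\cB_kW$.

To compute $J_2$, let $\Pi$ be the projection on tensors with Weyl symmetries in the indices $abcd$.
Then $\cL e$ is a non-zero multiple of $\Pi(\nb_a\nb_ce_{bd})$ plus a multiple of $\lambda W$. At order
2 the variation of the connection gives
\[
\delta\,\Pi(\nb_a\nb_ce_{bd})=-\tfrac12\,\Pi\big(k_ak_c(h_0e)_{bd}+k_aw_c\,h_{0bd}\big),\qquad
w_a=e_{ab}k^b .
\]
The first term and the variation of $\lambda W$ lie in the image of $(D_k,\tilde D_k)$, and are
annihilated by $\cB_k$. The second term is the Weyl part of the Kulkarni--Nomizu product of
$k_{(a}w_{b)}$ and $h_0$. With indices $i,j,l,m$ in the 3-space orthogonal to $k$, its magnetic part
is a non-zero multiple of
\begin{equation}
\varepsilon_{lm(i}\,w^l\,h_0{}^m{}_{j)} ;
\label{rot}
\end{equation}
the trace terms removed by $\Pi$ contribute only to the part antisymmetric in $i,j$.

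The expression (\ref{rot}) is the infinitesimal rotation of $h_0$ about $w^l$. On the 5-dimensional
space of amplitudes $h_0$ this map has rank 4 unless $w^l=0$. Its image must lie on the line spanned
by $\cB_kW$, so $w^l=0$. Thus almost every $k$ is an eigenvector of $e(0)$, which means $\phi(0)=0$.
As before, (a) gives $\phi=0$, then $\lambda=0$, and then a left inverse of $\cP$. After clearing
denominators it takes the form
\[
\Delta_*\,e=L_*\cP e,
\]
for all metrics and all symmetric $e$. If $T$ is conserved, (\ref{PG}) gives
$\cP(G+8\pi G_NT)=(F+8\pi G_N\cL T,\,0)$. Taking $e=G+8\pi G_NT$ proves (II).

\section{Exceptional geometries}

The factor $\Delta$ in (\ref{main}) cannot be removed. All conformally flat metrics satisfy $F=0$, and
Minkowski space is a limit of such metrics with $G_{ab}\neq0$. By continuity it has no regular events.
The condition in (III) is needed as well. On a flat background $\delta F=\Box\,\delta W$, so a plane
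wave with null $k$ and any constant amplitude is a solution. Modulo gauge this leaves six
polarizations rather than two.

A non-zero Weyl tensor is not sufficient for regularity either. Consider
\[
ds^2=A(r)\,dt^2-\frac{dr^2}{A(r)}-r^2d\Omega^2,\qquad A>0 .
\]
Invariance under rotations and reflections leaves $F$ with a single real component. As $\Psi_2$
contains $A''$ linearly with a constant coefficient, $F=0$ is one ordinary differential equation of
fourth order, with leading term proportional to $AA''''$. Its local solutions form an analytic family
with four parameters, of which only $A=1-2M/r$ is Ricci-flat. On the other members $G_{ab}\neq0$ on a
dense set, so $\Delta$ vanishes there identically. By continuity the Schwarzschild exterior has no
regular events.

\section{Discussion}

The wave equation for the Weyl tensor has so far been used as a consequence of GR. We have shown that
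generically it is a complete formulation of the theory. The identity (\ref{main}) inverts the
derivation of the wave equation pointwise, so no initial or boundary data enter. Both the vanishing
of the divergence of the Weyl tensor and the vanishing of the scalar curvature are implied. If a
solution of $F=0$ is analytic on a connected manifold, one regular event suffices to make it
Ricci-flat everywhere.

The identity also bears on perturbative schemes such as that in section 8 of \cite{vh}. On a regular
background $\Delta$ is invertible in perturbation theory. A perturbed metric solving the wave equation
to a given order then solves the Einstein equations to the same order. On a flat background this
fails already at first order, and the Einstein equations have to be supplied separately.

Our results have two limitations. First, the proof establishes the existence of $\Delta$ and
$\Delta_*$ but gives neither their form nor their differential order. In particular we have not
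decided whether the rotating Kerr geometry has regular events; for that geometry only the explicit
high-frequency statement (III) is available. Second, (II) concerns metrics which are generic among
all metrics. A specific matter model, such as the Maxwell field, restricts the metric to a smaller
class. It requires its own analysis, as the vacuum did in section 5.

\section*{Appendix A}

Here we collect the facts about vacuum jets used above. The Einstein equations are involutive; we use
this in the form proven in section 2 of \cite{kruglikov}. The equations $\der^\alpha G_{ab}=0$ with
$|\alpha|=n-2$ are affine in the $n$-th derivatives of the metric. Their linear part has constant
rank, and all relations between its rows come from derivatives of the contracted Bianchi identity.

By that identity, the corresponding combinations of the full equations lie in the ideal generated by
the equations of lower order. The vacuum $n$-jets therefore form an affine bundle over the vacuum
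$(n-1)$-jets. The base of this tower is the smooth irreducible variety of non-degenerate symmetric
matrices. Hence $\cA/\fp$ is an integral domain, and $\fp$ is prime.

The bundles are defined over $\mathbb{Q}$, and the real Lorentzian matrices are Zariski dense in the
base. A polynomial outside $\fp$ is therefore non-zero on the real Lorentzian vacuum jets, except on a
closed, nowhere dense set of measure zero. By the Cartan--K\"ahler theorem every such jet is that of
an analytic vacuum metric.

Finally, the totally symmetric parts of $\nb^j\Psi$ and $\nb^j\tP$ at a point can be prescribed
freely; this is Penrose's exact set of fields \cite{penrose,at}. To see it, take constant spinors at
the origin and put $k_a=o_A\tlo_{A'}$, $m_a=o_A\tilde\iota_{A'}$. Adding a multiple of
$(k\cdot x)^{j+2}m_am_b$ to a vacuum $(j+2)$-jet gives another such jet. This shifts $\nb^j\Psi$ by a
multiple of the product of $j+4$ factors $o$ and $j$ factors $\tlo$, and leaves $\nb^j\tP$ and all
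lower derivatives unchanged. These products span the symmetric spinors of type $(j+4,j)$. The same
argument applies to $\tP$.

\begin{thebibliography}{99}
\bibitem{penrose} R.\ Penrose, Ann.\ Phys.\ 10 (1960) 171.
\bibitem{bini} D.\ Bini, C.\ Cherubini, R.T.\ Jantzen and R.\ Ruffini, {\em Teukolsky master equation:
de Rham wave equation for the gravitational and electromagnetic fields in vacuum}, arXiv:gr-qc/0203069.
\bibitem{altas} E.\ Altas and B.\ Tekin, {\em Geometry is wavy: curvature wave equations for generic
affine connections}, arXiv:2601.08501.
\bibitem{vh} J.W.\ van Holten, {\em Curvature dynamics in General Relativity}, Universe 9 (2023) 110;
section numbers refer to the preprint Nikhef 2022-019.
\bibitem{friedrich} H.\ Friedrich, Class.\ Quantum Grav.\ 13 (1996) 1451.
\bibitem{paetz} T.-T.\ Paetz, {\em Conformally covariant systems of wave equations and their
equivalence to Einstein's field equations}, arXiv:1306.6204.
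\bibitem{krasnov} K.\ Krasnov and A.\ Shaw, {\em Weyl curvature evolution system for GR},
Class.\ Quantum Grav.\ 40 (2023).
\bibitem{knt} C.N.\ Kozameh, E.T.\ Newman and K.P.\ Tod, Gen.\ Rel.\ Grav.\ 17 (1985) 343.
\bibitem{gn} A.R.\ Gover and P.\ Nurowski, {\em Obstructions to conformally Einstein metrics in $n$
dimensions}, arXiv:math/0405304.
\bibitem{pr} R.\ Penrose and W.\ Rindler, {\em Spinors and Space-Time}, vol.\ 1 (Cambridge Univ.\
Press, 1984).
\bibitem{bvk} T.\ B\"ackdahl and J.A.\ Valiente Kroon, {\em A formalism for the calculus of variations
with spinors}, arXiv:1505.03770.
\bibitem{isaacson} R.A.\ Isaacson, Phys.\ Rev.\ 166 (1968) 1263.
\bibitem{tod} P.\ Tod, {\em Spacetimes with all Penrose limits diagonalisable}, Class.\ Quantum Grav.\
37 (2020) 075021; arXiv:1909.07756.
\bibitem{wp} M.\ Walker and R.\ Penrose, Commun.\ Math.\ Phys.\ 18 (1970) 265.
\bibitem{gromov} M.\ Gromov, {\em Partial Differential Relations} (Springer, 1986), section 2.3.8.
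\bibitem{at} I.M.\ Anderson and C.G.\ Torre, {\em Classification of generalized symmetries for the
vacuum Einstein equations}, arXiv:gr-qc/9404030.
\bibitem{bcs} R.\ Beig, P.T.\ Chru\'sciel and R.\ Schoen, {\em KIDs are non-generic},
arXiv:gr-qc/0403042.
\bibitem{km} B.\ Kruglikov and V.S.\ Matveev, Nonlinearity 29 (2016) 1755.
\bibitem{ritt} J.F.\ Ritt, {\em Differential Algebra} (Amer.\ Math.\ Soc., 1950).
\bibitem{am} M.F.\ Atiyah and I.G.\ Macdonald, {\em Introduction to Commutative Algebra}
(Addison-Wesley, 1969), theorem 10.17.
\bibitem{kruglikov} B.\ Kruglikov, {\em Involutivity of field equations}, arXiv:0902.1685.
\end{thebibliography}

\end{document}
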